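\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{clm}{Claim}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}
\newtheorem{corollary}{Corollary}

\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\avg}{\operatorname{avg}}
\newcommand{\Err}{\operatorname{Err}}

\title{Steady-State Queue Length Bounds That Are Tight\\ up to an Additive Constant, With or Without Resource Pooling}
\author{Claude}
\date{Autonomous unpublished manuscript}

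\begin{document}
\maketitle

\begin{abstract}
When the arrival rates are at distance $\epsilon$ from the boundary of the capacity region, the steady-state queue lengths under MaxWeight scheduling are of order $1/\epsilon$. The drift method of Eryilmaz and Srikant determines the mean of a weighted sum of the queue lengths up to an error $O(\epsilon^{-1/2})$, and later work reduced this error to $O(\log(1/\epsilon))$. We show that the entire queue-length vector is within $O(1)$, in Wasserstein distance, of a stationary reflected Brownian motion in the normal cone of the capacity region. This order is optimal. The result holds for any number of bottlenecks, provided that the workload noise is nondegenerate, and it covers channel fading, all mixed moments, and join-the-shortest-queue routing. With a single bottleneck, MaxWeight is therefore within an additive constant of the best policy. Nondegeneracy cannot be dropped: for workload variance $\sigma^2\ge\epsilon$, the worst-case error in the mean has exact order $\log(2+1/\sigma^2)$.
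\end{abstract}

\section{Introduction}

Steady-state queue lengths under a state-dependent control policy can rarely be computed, so they are commonly replaced by heavy-traffic approximations. If $\epsilon$ is the distance of the arrival rates from the boundary of the capacity region, such an approximation identifies the term of order $1/\epsilon$. Its value at a given load depends on the size of the remainder. For a single server, Kingman's argument \cite{kin} gives a bounded remainder. For a controlled network the matter is harder, because capacity can be wasted while work is still waiting.

Foschini and Salz \cite{fs} studied join-the-shortest-queue (JSQ) routing in heavy traffic. Stolyar \cite{sto} proved the heavy-traffic optimality of MaxWeight (MW) scheduling in a generalized switch with a single bottleneck, a condition known as \emph{complete resource pooling}. Eryilmaz and Srikant \cite{es} obtained steady-state versions of both results by combining a drift identity with a moment form of state-space collapse. Their upper and lower bounds on the mean workload differ by $O(\epsilon^{-1/2})$. Meyn \cite{mey} had earlier obtained a logarithmic gap for a variant of MaxWeight built from a fluid value function. Wasserstein bounds under complete resource pooling appear in \cite{zs,hm2}.

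With several bottlenecks, the state collapses to a cone instead of a line. Kang and Williams \cite{kw} proved a diffusion limit for the input-queued switch. Maguluri and Srikant \cite{ms} extended the drift method to that model, and Hurtado-Lange and Maguluri \cite{hm} extended it to the generalized switch. The latter paper also shows that polynomial test functions determine only special linear combinations of the mean queue lengths. Jhunjhunwala and Maguluri \cite{jm} found the limiting joint distribution for an input-queued switch with equal variances, conditionally on a uniqueness conjecture. The sharpest error bound that we know of is due to Hurtado-Lange, Varma and Maguluri \cite{hvm}. They obtain $O(\log(1/\epsilon))$ for the special linear combinations, with or without resource pooling, and also for JSQ.

In this paper we remove both the logarithm and the restriction to special linear combinations. The main result, Proposition~\ref{prop:main}, compares the scaled queue-length vector $\epsilon Q$ with the stationary law $\pi$ of a Brownian motion that is normally reflected in the cone of collapse. Together with Proposition~\ref{prop:lattice}, it gives
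\[
c\,\epsilon\;\le\;W_1\big(\mathrm{Law}(\epsilon Q),\pi\big)\;\le\;C\epsilon
\]
whenever the covariance of the Brownian motion is nondegenerate. In particular, the mean of each individual queue is determined up to an additive constant. For the weighted sum studied in \cite{es,hvm}, Proposition~\ref{prop:mean} gives a bound that needs no assumption on the covariance, and Proposition~\ref{prop:log} shows that this bound is sharp. The logarithm in \cite{hvm} can thus occur, but only if a workload variance vanishes in the limit.

We use the generator comparison form of Stein's method, developed for queues by Gurvich \cite{gur} and by Braverman and Dai \cite{bd}. The known obstacle in several dimensions is the lack of derivative bounds for the Poisson equation of a reflected Brownian motion \cite[Appendix B]{bs}. Uniform bounds cannot be expected, since second derivatives may blow up where two facets meet. We show instead that the singularities are integrable against $\pi$, with a power to spare. The key is the observation of Stein and Weiss \cite{sw}, and of Calder\'on and Zygmund \cite{cz}, that a power $p<1$ of the length of a harmonic gradient is still subharmonic. We also use the couplings of Cranston \cite{cra} and of Arnaudon, Thalmaier and Wang \cite{atw}, and a pathwise comparison similar in spirit to that of \cite{stg}.

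\subsection{Outline of the Methodology}

We keep the three steps of \cite{es} and strengthen each of them.
\begin{enumerate}
\item Lower bounds: Besides the single-server bound on the workload, we give lower bounds on the approximation error. These show which rates are possible.
\item State-space collapse: We show that the distance to the cone keeps its exponential moment when the steady state is reweighted by any slowly varying function. This lets us use collapse on the rare event that capacity is wasted. Earlier proofs use H\"older's inequality at this point and lose a factor.
\item Upper bounds: We set the drift of a test function to zero. A quadratic function gives the mean workload. The solution of the Poisson equation gives the whole distribution, and the estimates it requires are proved in the appendices.
\end{enumerate}

\section{Notation, System Models and Preliminaries}

There are $L$ queues with integer lengths, which evolve as
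\[
Q[t+1]=(Q[t]+A[t]-S[t])^+=Q[t]+A[t]-S[t]+U[t].
\]
Here $A$, $S$ and $U$ are the vectors of arrivals, offered service and unused service. We usually omit $[t]$ and write $Q^+$ for $Q[t+1]$. Norms are Euclidean, $\Pi_E$ is the nearest-point projection onto $E$, and $W_p$ is the Wasserstein distance of order $p$. For a ball $B$, the concentric ball with $k$ times the radius is $kB$.

Positive constants $c,C$ may change from line to line. They depend only on the service system, on the bound on the arrivals, and on the parameters $\nu,\gamma,\sigma_0,\beta$ introduced below, where these are in use. They do not depend on $\epsilon$, on the tie-breaking rule, or otherwise on the arrival distribution. Throughout, $\epsilon$ is smaller than such a constant.

\subsection{Some Useful Results}

We use the following published results, as well as standard estimates for elliptic equations with constant coefficients from \cite{gt}.

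\begin{itemize}
\item[(R1)] \emph{Drift bound} \cite[Chapter 14]{mt}. Suppose that $V,G\ge0$, that $G$ is bounded, and that $\bE[V(Q^+)\mid Q]\le(1-\delta)V(Q)+G(Q)$ with $\delta>0$. Then $\delta\,\bE V(Q)\le\bE G(Q)$ under every stationary law.

\item[(R2)] \emph{Hoffman's bound} \cite{hof}. The distance from a point to a nonempty polyhedron is at most a constant times the largest violation of its defining inequalities. The constant depends only on those inequalities.

\item[(R3)] \emph{Normal reflection} \cite{tan,di}; see also \cite{kv}. Let $\psi$ be a continuous path starting in a convex polyhedron with nonempty interior. There is a unique path $\psi+\Gamma$ in the polyhedron such that $\Gamma_0=0$, $\Gamma$ is continuous and of locally finite variation, and $d\Gamma$ is an inward normal at the current position. The map $\psi\mapsto\psi+\Gamma$ is Lipschitz in the uniform norm, with a constant that depends only on the polyhedron.

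\item[(R4)] \emph{Gaussian approximation}. Let $\xi_1,\dots,\xi_k$ be i.i.d.\ in $\bR^d$ with mean zero, identity covariance and $\|\xi_1\|\le M$. Let $G_1,\dots,G_k$ be i.i.d.\ standard Gaussian vectors. Then $W_2(\sum_j\xi_j,\sum_jG_j)\le C$ by \cite[Theorem 1]{bon}. By \cite{zai}, the two sequences can be coupled so that
\[
\bP\Big(\max_{t\le k}\Big\|\sum_{j\le t}(\xi_j-G_j)\Big\|\ge C\log(k+1)+x\Big)\le e^{-cx},\qquad x\ge0.
\]
These constants depend only on $d$ and $M$.
\end{itemize}

\subsection{The Routing Problem and the JSQ Policy}

\begin{assumption}[Routing]\label{as:route}
The total arrivals $A_\Sigma[t]\in\bZ_+$ and the service vectors $S[t]\in\bZ_+^L$ form two independent, bounded, i.i.d.\ sequences. We have $\mu_l=\bE S_l>0$ and $\bE A_\Sigma=\sum_l\mu_l-\epsilon$.
\end{assumption}

JSQ sends all the arrivals of a slot to a shortest queue. For this problem we set
\[
K=\bR_+\one,\qquad H=\bR\one,\qquad w=\one/L,\qquad X=\Pi_H(A-S).
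\]

\subsection{The Scheduling Problem and the MW Policy}

The channel states $J[t]$ are i.i.d.\ on a finite set, with probabilities $\psi_j>0$. In state $j$ the feasible schedules form a finite set $\cS_j\subset\bZ_+^L$. Put
\[
h_j(q)=\max_{s\in\cS_j}\ip qs,\qquad h=\sum_j\psi_jh_j.
\]
MW selects $S\in\cS_J$ with $\ip QS=h_J(Q)$. The capacity region is the set of $r\ge0$ such that $\ip qr\le h(q)$ for all $q\ge0$. Fix a point $\nu$ of this region at which the normal cone
\[
K=\{q\ge0:\ h(q)=\ip q\nu\}
\]
is not $\{0\}$, and let $H$ be the linear span of $K$.

\begin{assumption}[Scheduling]\label{as:sched}
The vectors $A[t]\in\bZ_+^L$ are i.i.d., bounded, and independent of the channel states. Their coordinates may be correlated. We have $\bE A=\nu-\epsilon w$, where $\|w\|\le1/\gamma$ and $\ip wy\ge\gamma\|y\|$ for all $y\in K$, for a fixed $\gamma>0$.
\end{assumption}

In \cite{es}, $K$ is a ray and $w$ is its unit vector. In \cite{hm,hvm}, $w=\nu$.

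The convex functions $h_j$ have a positive combination that is linear on $K$, so each of them is linear on $K$. Let $v_j\in H$ satisfy $h_j(y)=\ip{v_j}y$ on $K$. Then $\sum_j\psi_jv_j=\Pi_H\nu$. We set
\[
X=\Pi_HA-v_J.
\]

\subsection{A Common Description of the Two Problems}

From now on, every statement applies both to JSQ under Assumption~\ref{as:route} and to MW under Assumption~\ref{as:sched}. Ties are broken by any time-homogeneous Markov rule. The vectors $X[t]$ are i.i.d.\ and bounded, and $X[t]$ is independent of $Q[t]$. Put
\[
b=-\Pi_Hw,\qquad \Sigma=\mathrm{Cov}(X),\qquad \zeta=\bE\|X\|^2,
\]
so that $\bE X=\epsilon b$ and $\zeta=\tr\Sigma+\epsilon^2\|b\|^2$.

Let $d=\dim H$. Complete resource pooling is the case $d=1$. Balls and interiors are taken in $H$. Write
\[
K=\{y\in H:\ \ip{n_i}y\ge0\text{ for all }i\},
\]
where the $n_i\in H$ are the inward unit normals of the facets. Fix a unit vector $e_0$ in the interior of $K$. Then $\ip{e_0}{n_i}\ge c$. Also $e_0-ce\in K\subset\bR_+^L$ for every unit vector $e\in H$, so
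\begin{equation}\label{eq:e0}
\|\Pi_Hq\|\le C\ip{e_0}q\qquad\text{for all }q\ge0.
\end{equation}
Finally, define
\[
Y=\Pi_KQ,\qquad R=\|Q-Y\|,\qquad D=\Pi_HQ^+-\Pi_HQ-X.
\]
The vector $D$ is the wasted capacity. The next lemma says that it acts as a normal reflection at a point near $Y$. Part (a) is the usual drift argument \cite{haj,es,hm}.

\begin{lemma}\label{lem:basic}
There are constants $\theta>0$ and $C_1\ge1$ such that the following hold, with $\bar R=C_1(1+R)$.
\begin{itemize}
\item[(a)] We have
\begin{equation}\label{eq:Rdrift}
\bE[e^{\theta R^+}\mid Q]\le(1-c)e^{\theta R}+C.
\end{equation}
Stationary laws exist, and each of them satisfies $\bE e^{\theta R}+\bE e^{\theta\epsilon\|Q\|}\le C$.
\item[(b)] We have $\|X\|+\|D\|+\|Q^+-Q\|<C_1$. There is a point $Y'\in K$ with $\|Y'-Y\|<\bar R$ such that $D$ is a nonnegative combination of the $n_i$ with $\ip{n_i}{Y'}=0$. Moreover,
\begin{equation}\label{eq:Delta}
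\Delta:=Y^+-Y-X\in\operatorname{span}\{n_i:\ \ip{n_i}Y<\bar R\}.
\end{equation}
\item[(c)] In steady state, $\bE[(1+\epsilon\|\Pi_HQ\|)^\beta;\,D\ne0]\le C\epsilon$ for each fixed $\beta\ge0$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) We first show that
\begin{equation}\label{eq:lin}
\bE[\ip{Q-Y}{A-S}\mid Q]\le-cR,\qquad \bE[\ip Q{A-S}\mid Q]\le-c\epsilon\|Q\|.
\end{equation}
For routing, $Y=\bar q\one$, where $\bar q$ is the average queue length. The first expectation equals
\[
-\sum_l\mu_l(Q_l-Q_{\min})+\epsilon(\bar q-Q_{\min})\le-(\mu_{\min}-\epsilon)R,
\]
and the second equals the first minus $\epsilon\bar q$. For scheduling, put $g(q)=h(q)-\ip q\nu$. By (R2), $g(Q)\ge cR$. Since $\ip Y{\bE[S\mid Q]}\le h(Y)=\ip Y\nu$, the first expectation is at most $-g(Q)+\epsilon\|w\|R$. The second equals $-g(Q)-\epsilon\ip wQ$. This proves \eqref{eq:lin}.

We have $\|Q^+-v\|\le\|Q+A-S-v\|$ for every $v\ge0$. Taking $v=Y$ and $v=0$ shows that the conditional drifts of $R^2$ and $\|Q\|^2$ are at most $C-cR$ and $C-c\epsilon\|Q\|$. Put $V=(1+\epsilon^2\|Q\|^2)^{1/2}$. The increments of $R$ and $V$ are bounded by $C$ and $C\epsilon$. For small $\theta$, concavity of the square root and Taylor's formula give \eqref{eq:Rdrift} and
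\[
\bE[e^{\theta V^+}\mid Q]\le(1-c\epsilon^2)e^{\theta V}+C\epsilon^2.
\]
Foster's criterion and (R1) finish the proof.

(b) The increments are bounded, and $D$ takes values in a fixed finite set. For $y\in K$, the product $\ip yD$ equals $\ip yU$ in the routing problem and $h_J(y)-\ip yS+\ip yU$ in the scheduling problem. It is nonnegative, so $D$ is a nonnegative combination of the $n_i$. The same expressions are Lipschitz in $y$ and are at most $C$ at $y=Q$. Hence $\ip YD\le C(1+R)$. By (R2), there is a point $Y'\in K$ with $\ip{Y'}D=0$ and $\|Y'-Y\|\le C(1+R)$. Only normals orthogonal to $Y'$ can then appear in $D$.

Since $Y=\Pi_K\Pi_HQ$, the vector $Y-\Pi_HQ$ is a combination of normals orthogonal to $Y$. The same holds at the next slot, and $\Delta=D+(Y^+-\Pi_HQ^+)-(Y-\Pi_HQ)$. This gives \eqref{eq:Delta} when $C_1$ is large.

(c) Set the drift of the convex function $(1+\epsilon\ip{e_0}Q)^{\beta+1}$ to zero. This gives
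\[
\bE[(1+\epsilon\ip{e_0}Q)^\beta\ip{e_0}{X+D}]\le0.
\]
The term containing $X$ is $O(\epsilon)$, and $\ip{e_0}D\ge c$ whenever $D\ne0$. Now use \eqref{eq:e0}.
\end{proof}

In what follows, $Q$ has any stationary law.

\subsection{The Brownian Model}

Let $W$ be a standard Brownian motion in $H$, and let
\[
Z_t=Z_0+bt+\Sigma^{1/2}W_t+\Gamma_t
\]
be the normally reflected process in $K$ given by (R3). We write $P_t$ for its semigroup, and $\cL u=\frac12\tr(\Sigma\nabla^2u)+\ip b{\nabla u}$. Note that $\Sigma$ is the covariance of the system at the given load, as in the bounds of \cite{es,hvm}.

\begin{assumption}[Nondegeneracy]\label{as:nd}
For a fixed $\sigma_0>0$, we have $\ip e{\Sigma e}\ge\sigma_0^2\|e\|^2$ for all $e\in H$.
\end{assumption}

In the scheduling problem this holds, for example, if the arrivals to different queues are independent and their variances are bounded away from zero. If $d=1$, it says only that $\zeta$ is bounded away from zero. We impose it only where we say so.

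\begin{lemma}\label{lem:rbm}
Under Assumption~\ref{as:nd}, $Z$ has a unique stationary law $\pi$. There is a constant $\theta_1\in(0,\theta]$ such that $\pi(e^{\theta_1\|\cdot\|})\le C$ and
\begin{equation}\label{eq:mix}
|P_tG(x)-\pi(G)|\le Ce^{\theta_1\|x\|-ct}\qquad\text{whenever }|G|\le e^{\theta_1\|\cdot\|}.
\end{equation}
For each fixed $\beta\ge0$, the stationary process satisfies
\begin{equation}\label{eq:loc}
\bE\int_0^t(1+\|Z_s\|)^\beta\,d|\Gamma|_s\le Ct.
\end{equation}
\end{lemma}

The proof is in Appendix~\ref{app:A}. If $\Sigma$ is $s^2$ times the identity of $H$, then $Z$ is reversible and $\pi$ has the classical density
\begin{equation}\label{eq:rev}
\pi(dz)\propto e^{-2\ip wz/s^2}\,dz,\qquad z\in K.
\end{equation}
In particular, $\pi$ is an exponential law when $d=1$.

\section{Lower Bounds}

Suppose first that $K$ is the ray of a unit vector $n$. Under any policy, $\ip n{Q[t]}$ dominates the single-server queue $\Phi[t+1]=\max(0,\Phi[t]+\ip n{X[t]})$ started from zero. Hence, by \cite[Lemma 4]{es}, every policy satisfies
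\begin{equation}\label{eq:ulb}
\liminf_{t\to\infty}\bE\ip n{Q[t]}\ge\frac{\zeta}{2\epsilon\ip nw}-C.
\end{equation}

We next bound the approximation error from below. The first bound holds for every system, and comes from the integrality of the queue lengths.

\begin{proposition}\label{prop:lattice}
Under Assumption~\ref{as:nd}, $W_1(\mathrm{Law}(\epsilon Q),\pi)\ge c\epsilon$.
\end{proposition}

\begin{proof}
The function $\phi(x)=\mathrm{dist}(x,\epsilon\bZ^L)$ is $1$-Lipschitz and vanishes at $\epsilon Q$. Run the stationary process $Z$ for time $t=\epsilon^2$. Some coordinate of $\Sigma^{1/2}W_t$ is Gaussian with variance at least $c\epsilon^2$, so $\bE\phi(Z_t-\Gamma_t)\ge c\epsilon$. By \eqref{eq:loc}, $\bE\|\Gamma_t\|\le C\epsilon^2$. Thus $\pi(\phi)\ge c\epsilon$.
\end{proof}

The second bound shows the effect of a small variance. It uses an anti-concentration estimate that is also needed for the upper bounds. For $\eta>0$, let
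\begin{equation}\label{eq:varphi}
\varphi(x)=\int_{-\infty}^x(x-s)e^{-\eta|s|}\,ds.
\end{equation}
This function is nonnegative, increasing and Lipschitz, and $\varphi''(x)=e^{-\eta|x|}$.

\begin{lemma}\label{lem:anti}
Fix $\eta>0$. For every unit vector $n\in H$ and every $x_0\in\bR$,
\[
\bE\big[\ip nX^2\big]\;\bE e^{-\eta|\ip nQ-x_0|}\le C_\eta\,\epsilon.
\]
\end{lemma}

\begin{proof}
Put $x=\ip nQ-x_0$. Since $X$ is bounded, Taylor's formula gives
\[
\varphi(x+\ip n{X+D})-\varphi(x)\ge\varphi'(x)\ip nX+c\,e^{-\eta|x|}\ip nX^2-C\|D\|.
\]
The left side has mean zero. Use $\bE X=\epsilon b$, the independence of $X$ and $Q$, and Lemma~\ref{lem:basic}(c).
\end{proof}

Consider two queues and two equally likely channel states, with
\[
\cS_1=\{(4,0),(3,1)\},\qquad \cS_2=\{(0,4),(1,3)\}.
\]
All smaller schedules may be added without affecting the argument. Let $\epsilon\le v\le1/2$. Let $A_1$ and $A_2$ be independent, each taking the values $1,2,3$ with probabilities $(v+\epsilon)/2$, $1-v$, $(v-\epsilon)/2$. Take $\nu=(2,2)$ and $w=(1,1)$. Then $h(q)-\ip q\nu=|q_1-q_2|/2$, so $K$ is the diagonal ray, and $\zeta=v+\epsilon^2$. This system belongs to the fading model of \cite{es} and to the model of \cite{hvm}.

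\begin{proposition}\label{prop:log}
For this system under MW, there are absolute constants $c,C$ such that
\[
\bE\ip wQ\ge\frac\zeta{2\epsilon}+c\log\frac1v-C.
\]
\end{proposition}

\begin{proof}
Write $Q_\Sigma=Q_1+Q_2$ and $Q_\Sigma^+=Q_\Sigma+\xi+\xi'$. Here $\xi=A_1+A_2-4$, and the waste $\xi'$ lies in $[0,4]$. Setting the drifts of $Q_\Sigma$ and $Q_\Sigma^2$ to zero gives $\bE\xi'=2\epsilon$ and
\begin{equation}\label{eq:ex}
\bE Q_\Sigma-\frac\zeta{2\epsilon}=\frac{\bE[(2Q_\Sigma+2\xi+\xi')\xi']}{4\epsilon}\ge\frac{\bE[Q_\Sigma\xi']}{2\epsilon}-2.
\end{equation}

Let $p_k=\bP(Q_\Sigma\le k)$. With probability at least $1/4$, a slot has $J=2$ and $A_1\ge2$, and then $Q_1$ increases. After $k+1$ consecutive such slots, $Q_\Sigma>k$. So the stationary rate of exits from $\{Q_\Sigma\le k\}$ is at least $4^{-k-1}p_k/(k+1)$. An entrance to this set requires $\xi<0$ and $k<Q_\Sigma\le k+2$, so the rate of entrances is at most $2v(p_{k+2}-p_k)$. The two rates are equal. Therefore
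\[
p_k\le8^{k+1}v\,(p_{k+2}-p_k).
\]
Lemma~\ref{lem:anti} gives $v(p_{k+2}-p_k)\le C\epsilon$, so $p_k\le C8^k\epsilon$ for all $k$. Substituting this bound for $p_{k+2}$ in the same inequality gives $p_k\le C64^kv\epsilon$.

For small $v$, we can thus choose $k\ge c\log(1/v)$ with $4p_k\le\epsilon$. Then $\bE[\xi';Q_\Sigma>k]\ge\epsilon$, and the right side of \eqref{eq:ex} is at least $k/2-2$. For the other values of $v$, \eqref{eq:ex} already suffices.
\end{proof}

In this example $\pi(\ip w\cdot)=\zeta/2+O(\epsilon^2)$, by \eqref{eq:rev}. Hence no $O(\epsilon)$ Wasserstein bound can hold without a condition such as Assumption~\ref{as:nd}.

\section{State-Space Collapse}

\subsection{Collapse under a Change of Weight}

Capacity is wasted only near the boundary of $K$, which the queue lengths rarely visit. We therefore need a form of collapse that remains useful on sets of small probability.

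\begin{lemma}\label{lem:weight}
There is a constant $\eta>0$ with $4\eta C_1\le\theta$ and the following property. If $0<\omega\le1$ and $\log\omega$ is $2\eta$-Lipschitz on $\bR_+^L$, then
\[
\bE[\omega(Q)e^{\theta R}]\le C\,\bE\omega(Q).
\]
\end{lemma}

\begin{proof}
We have $\omega(Q^+)\le e^{2\eta C_1}\omega(Q)$. By \eqref{eq:Rdrift},
\[
\bE[\omega(Q^+)e^{\theta R^+}\mid Q]\le e^{2\eta C_1}(1-c)\,\omega(Q)e^{\theta R}+C\omega(Q).
\]
Choose $\eta$ so that $e^{2\eta C_1}(1-c)<1$, and apply (R1).
\end{proof}

We fix this $\eta$ from now on, also in \eqref{eq:varphi}.

\subsection{A Coarse Coupling with the Brownian Model}

Call a quantity \emph{negligible} if it is $O(\epsilon^k)$ for every fixed $k$. Put
\[
\ell=\epsilon\log^2(1/\epsilon).
\]
The next lemma is less accurate than the final result. Its role is to let us replace the law of the queue lengths by $\pi$ inside error terms.

\begin{lemma}\label{lem:kmt}
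Under Assumption~\ref{as:nd}, $Q$ can be coupled with a vector $\bar Z$ of law $\pi$ so that the complement of the event
\[
\cG=\{\|\epsilon Y-\bar Z\|\le\ell,\quad \epsilon\bar R\le\ell,\quad \|\epsilon Y\|\le\log^2(1/\epsilon)\}
\]
has negligible probability.
\end{lemma}

\begin{proof}
Run the stationary chain for $k=\lceil\epsilon^{-3}\rceil$ slots. Define a continuous path in $K$ as follows. During $[t,t+1]$, it moves linearly from $Y[t]$ to $Y'[t]$, waits there, and moves linearly to $Y[t+1]$. While it waits, let a pushing term increase linearly by $D[t]$. By Lemma~\ref{lem:basic}(b), this path is exactly the normal reflection of the input obtained by subtracting the pushing term from it. On $[t,t+1]$, that input is within $C\max_{j\le k}\bar R[j]$ of $Y[0]+\sum_{j<t}X[j]$.

By (R4) and interpolation with Brownian bridges, the sums $\sum_{j<t}X[j]$ can be coupled with a Brownian motion of drift $\epsilon b$ and covariance $\Sigma$ that is independent of $Q[0]$. For any fixed $c>0$, the uniform coupling error on $[0,k]$ is at most $c\log^2(1/\epsilon)$, except with negligible probability. The same is true of $\max_{j\le k}\bar R[j]$, by Lemma~\ref{lem:basic}(a).

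Apply (R3), and scale space by $\epsilon$ and time by $\epsilon^2$. We obtain a copy of $Z$ started at $\epsilon Y[0]$ such that $\|\epsilon Y[k]-Z_{k\epsilon^2}\|\le\ell$, except with negligible probability. By \eqref{eq:mix} and Lemma~\ref{lem:basic}(a), the law of $Z_{k\epsilon^2}$ is within $Ce^{-c/\epsilon}$ of $\pi$ in total variation. The other two conditions in $\cG$ follow from Lemma~\ref{lem:basic}(a).
\end{proof}

\section{Upper Bounds and Optimality up to a Constant}

\subsection{The Mean Workload}

This subsection does not use Assumption~\ref{as:nd}.

\begin{proposition}\label{prop:mean}
Let $\sigma^2=\min_i\bE[\ip{n_i}X^2]$. Then
\[
\Big|\bE\ip wQ-\frac\zeta{2\epsilon}\Big|\le C\log\Big(2+\frac1{\sigma^2+\epsilon}\Big).
\]
In particular, if $d=1$ and $\zeta$ is bounded away from zero, then the mean workload under JSQ or MW exceeds the universal lower bound \eqref{eq:ulb} by at most a constant.
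\end{proposition}

\begin{proof}
Setting the drift of $\|\Pi_HQ\|^2$ to zero gives
\[
2\epsilon\,\bE\ip w{\Pi_HQ}=\zeta+\bE\ip{2Q+2X+D}D.
\]
We have $|\ip QD|=|\ip{Q-Y'}D|\le C\bar R$ and $\bE\|Q-\Pi_HQ\|\le\bE R\le C$. Since $\bP(D\ne0)\le C\epsilon$, the error to be bounded is at most $C+C\epsilon^{-1}\bE[R;D\ne0]$.

If $D\ne0$, then $Y'$ lies on a facet, so $|\ip{n_i}Q|\le2\bar R$ for some $i$. Lemmas~\ref{lem:weight} and \ref{lem:anti} give
\[
\bE[e^{\theta R/2};D\ne0]\le C\sum_i\bE e^{\theta R-\eta|\ip{n_i}Q|}\le C\sum_i\bE e^{-\eta|\ip{n_i}Q|}\le\frac{C\epsilon}{\sigma^2+\epsilon}.
\]
The last step also uses the fact that each of the expectations is at most one. For any $x\ge0$ we have $R\le x+Ce^{\theta(R-x)/2}$. Hence
\[
\bE[R;D\ne0]\le C\epsilon x+\frac{C\epsilon\,e^{-\theta x/2}}{\sigma^2+\epsilon}.
\]
Take $x=(2/\theta)\log(2+1/(\sigma^2+\epsilon))$.
\end{proof}

By Proposition~\ref{prop:log}, the logarithmic dependence on $\sigma^2$ is sharp down to $\sigma^2$ of order $\epsilon$.

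\subsection{The Whole Distribution}

We now state the main result.

\begin{proposition}[Main result]\label{prop:main}
Suppose that Assumption~\ref{as:nd} holds, and fix $\beta\ge0$. For every locally Lipschitz $\phi_0:\bR^L\to\bR$ with $\|\nabla\phi_0(x)\|\le(1+\|x\|)^\beta$ almost everywhere,
\[
|\bE\phi_0(\epsilon Q)-\pi(\phi_0)|\le C\epsilon.
\]
In particular, $c\epsilon\le W_1(\mathrm{Law}(\epsilon Q),\pi)\le C\epsilon$.
\end{proposition}

We need some geometric notation. For $y\in K$, let $\rho_k(y)$ be the distance from $y$ to the union of the faces of codimension $k$, with $\rho_k=\infty$ for $k>d$. Thus $\rho_1(y)=\min_i\ip{n_i}y$. We call the faces of codimension at least two \emph{corners}. Let
\[
I(y,r)=\{i:\ \ip{n_i}y<r\}
\]
index the hyperplanes $n_i^\perp$ that meet the open ball $B(y,r)$. By (R2), there is a constant $C_0\ge1$ such that the face cut out by these hyperplanes is within $C_0r$ of $y$. Put
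\[
r_k(y)=\frac{\min(1,\rho_k(y))}{100\,C_0}.
\]

We use Whitney covers several times. Let $r(\cdot)$ be $\frac1{100}$-Lipschitz and positive on a set $\Omega$. Choose centers $z\in\Omega$ so that the balls $B(z,r(z)/5)$ form a maximal disjoint family, and call $B=B(z,r(z))$ the \emph{Whitney balls}. The balls $\frac12B$ cover $\Omega$, and the balls $24B$ have bounded overlap. Let $\cW$ be such a family for $r_2$ on $K\cap\{\rho_2>0\}$. For $B\in\cW$, at most one hyperplane meets $24B$.

Put $m(y)=(1+\|y\|)^{\beta+2}$. For a function $f$ on $K$, define
\begin{equation}\label{eq:excess}
\cE(y,r)=r\,m(y)+\min_p\Lip\big(f-\ip p\cdot;\ B(y,r)\cap K\big),
\end{equation}
where the minimum is over $p\in H$ orthogonal to all $n_i$ with $i\in I(y,r)$. This measures how far $f$ is from a linear function that nearby reflections do not affect. For radii bounded by a constant,
\begin{equation}\label{eq:mono}
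B(y,r)\subset B(y',r')\quad\Longrightarrow\quad\cE(y,r)\le C\cE(y',r').
\end{equation}

The next lemma collects the estimates on the Brownian model that we need. It is proved in Appendix~\ref{app:C}. The main point is the exponent larger than two in part (c).

\begin{lemma}\label{lem:poisson}
Suppose that Assumption~\ref{as:nd} holds. Let $\phi$ be smooth on $H$, with $\pi(\phi)=0$ and $\|\nabla\phi(x)\|\le C(1+\|x\|)^\beta$. There is a locally Lipschitz function $f$ on $K$ with the following properties.
\begin{itemize}
\item[(a)] In the interior of $K$, $f$ is smooth, $\cL f=\phi$, and $|f|+\|\nabla f\|\le Cm$.
\item[(b)] For $B=B(z,r)\in\cW$, put $\Lambda_B=r^{-2}\cE(z,24r)$. On $12B\cap K$, the function $f$ is $C^2$ up to the boundary, its normal derivative vanishes on the boundary of $K$, and
\[
\|\nabla^2f\|\le C\Lambda_Br,\qquad\|\nabla^2f(x)-\nabla^2f(x')\|\le C\Lambda_B\,(r\|x-x'\|)^{1/2}.
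\]
\item[(c)] There is a constant $\delta>0$ such that
\[
\int_{\{\rho_2\le r\}}\cE(y,r)\,\pi(dy)\le Cr^{2+\delta}\quad(0<r\le1),\qquad\text{and}\qquad\sum_{B\in\cW}\Lambda_B\,\pi(12B)\le C.
\]
\item[(d)] For $B=B(z,r)\in\cW$ and $s>0$, we have $\pi(3B\cap\{\rho_1\le s\})\le C(s/r)\,\pi(12B)$.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Write $q=\epsilon\Pi_HQ$ and $y=\epsilon Y$. The points $\epsilon Q$, $q$ and $y$ are within $\epsilon R$ of one another. By Lemma~\ref{lem:basic}(a), exchanging them inside the expectation of a test function costs $O(\epsilon)$.

\medskip\noindent\emph{Step 1: Smoothing.}
For $x\in H$, let $\phi_s(x)=\bE\phi_0(x+bs+\Sigma^{1/2}W_s)$. Take $k=\lceil1/\epsilon\rceil$ and $t=k\epsilon^2$. In steady state,
\[
q[k]=q[0]+\epsilon\sum_{j<k}X[j]+\epsilon\sum_{j<k}D[j],
\]
and all partial sums of the last two terms are bounded by $C$. By Lemma~\ref{lem:basic}(c), deleting the last term changes $\bE\phi_0(q[k])$ by at most $Ck\epsilon^2\le C\epsilon$. By (R4), the middle term is within $C\epsilon$ of $bt+\Sigma^{1/2}W_t$ in the distance $W_2$, and it is independent of $q[0]$. The Cauchy--Schwarz inequality then gives
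\[
|\bE\phi_0(q)-\bE\phi_t(q)|\le C\epsilon.
\]
It\^o's formula for $\phi_{t-s}(Z_s)$, together with \eqref{eq:loc}, gives $|\pi(\phi_0)-\pi(\phi_t)|\le Ct\le C\epsilon$.

It therefore suffices to prove $|\bE\phi(y)|\le C\epsilon$ for $\phi=\phi_t-\pi(\phi_t)$. This function satisfies the hypotheses of Lemma~\ref{lem:poisson}. Differentiating the Gaussian density twice also gives
\begin{equation}\label{eq:phi3}
\|\nabla^3\phi\|\le Cm/\epsilon.
\end{equation}
Let $f$ be given by Lemma~\ref{lem:poisson}, and put
\[
\Err=\epsilon^{-2}\,\bE[f(y^+)-f(y)\mid Q]-\phi(y).
\]
The drift of $f(y)$ vanishes in steady state, so $\bE\phi(y)=-\bE\Err$. We will show that $\bE|\Err|\le C\epsilon$. Use the coupling of Lemma~\ref{lem:kmt}. Since $|\Err|\le Cm(y)/\epsilon$, the complement of $\cG$ contributes a negligible amount.

\medskip\noindent\emph{Step 2: States near a corner.}
Put $r_*=\ell^2/\epsilon=\epsilon\log^4(1/\epsilon)$. Work on $\cG$, and let $p$ attain the minimum in $\cE(y,\ell)$. Then $\|p\|\le Cm(y)$, and $\ip p\Delta=0$ by \eqref{eq:Delta}. Hence
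\[
|f(y^+)-f(y)-\epsilon\ip pX|\le C\epsilon\,\cE(y,\ell).
\]
Since $\bE X=\epsilon b$, it follows that $|\Err|\le Cm(y)+C\cE(y,\ell)/\epsilon\le C\cE(y,\ell)/\epsilon$. By \eqref{eq:mono} and Lemma~\ref{lem:poisson}(c),
\begin{equation}\label{eq:step2}
\bE[|\Err|;\cG,\ \rho_2(y)\le r_*]\le\frac C\epsilon\,\bE[\cE(\bar Z,2r_*);\ \rho_2(\bar Z)\le2r_*]\le\frac{Cr_*^{2+\delta}}\epsilon\le C\epsilon.
\end{equation}

\medskip\noindent\emph{Step 3: The other states.}
The remaining values of $y$ on $\cG$ are covered by at most $\epsilon^{-C}$ balls of $\cW$. Each of them has radius at least $cr_*$ and has $\Lambda_B\le\epsilon^{-C}$. Fix one such ball $B=B(z,r)$, and write $\Lambda=\Lambda_B$. For small $\epsilon$ we have $r\ge200\ell$. Note also that $m\le C\Lambda$ on $24B$. If a hyperplane meets $24B$, let $n$ be its normal.

Work on $\cG\cap\{y\in B\}$. By \eqref{eq:Delta}, $\Delta=0$ unless $\rho_1(y)<\epsilon\bar R$. In the latter case, $\Delta$ is a bounded multiple of $n$, and $|\partial_nf(y)|\le C\Lambda r\epsilon\bar R$ by Lemma~\ref{lem:poisson}(b). Expand $f(y+\epsilon(X+\Delta))$ to second order, using $\bE XX^\top=\Sigma+\epsilon^2bb^\top$ and $\cL f=\phi$. This gives
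\begin{equation}\label{eq:taylor}
|\Err|\le C\Lambda r\,\bar R\,\one\{\rho_1(y)<\epsilon\bar R\}+C\Lambda\epsilon^2+C\,\mathrm{osc}(y),
\end{equation}
where $\mathrm{osc}(y)$ is the oscillation of $\nabla^2f$ on $B(y,C_1\epsilon)\cap K$. The next two claims bound the first and last terms.

\begin{clm}\label{cl:1}
Up to a negligible term, $\bE[\bar R;\ \cG,\ y\in B,\ \rho_1(y)<\epsilon\bar R]\le C(\epsilon/r)\,\pi(12B)$.
\end{clm}

\begin{proof}
The event is empty unless $\rho_1(z)=\ip nz\le2r$, which we assume. Choose a smooth $\chi:H\to[0,1]$ that equals one on $2B$, is supported in $8B$, and satisfies
\[
\|\nabla^j\chi\|\le Cr^{-j}\quad(j=1,2),\qquad\partial_n\chi=0\ \text{ on the slab }\{|\ip n\cdot|\le r\}.
\]
A product of a tangential and a normal cutoff will do. Put $G(v)=\chi(\epsilon v)\varphi(\ip nv)$ for $v\in H$, and $x=\ip nQ$. On the support of $G$ we have $\varphi\le Cr/\epsilon$. Therefore $\|\nabla G\|\le C$ and $\nabla^2G=\chi\varphi''nn^\top+O(\epsilon/r)$. By Assumption~\ref{as:nd},
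\[
\bE[G(\Pi_HQ+X)-G(\Pi_HQ)\mid Q]\ge c\,\chi(q)e^{-\eta|x|}-C(\epsilon/r)\one\{q\in9B\}.
\]

We check that adding $D$ does not decrease $G$ when $\epsilon\bar R\le\ell$. The segment from $q+\epsilon X$ to $q+\epsilon(X+D)$ is within $2\ell$ of $\epsilon Y'$. Suppose that $D\ne0$ and that this segment meets the support of $\chi$. Then $\epsilon Y'\in9B$, so $\ip n{Y'}=0$ and $D$ is a positive multiple of $n$. The segment lies in the slab, so $\chi$ is constant along it, while $\varphi$ increases.

Setting the drift of $G(\Pi_HQ)$ to zero and using Lemma~\ref{lem:kmt}, we obtain, up to negligible terms,
\begin{equation}\label{eq:layer}
\bE[\chi(q)e^{-\eta|x|}]\le C(\epsilon/r)\,\bP(q\in9B)\le C(\epsilon/r)\,\pi(12B).
\end{equation}
Now apply Lemma~\ref{lem:weight} with
\[
\omega(Q)=\exp\big(-\eta|x|-\eta\,\mathrm{dist}(q,\tfrac32B)/\epsilon\big)\le\chi(q)e^{-\eta|x|}+e^{-\eta r/(2\epsilon)}.
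\]
On the event in the claim, $q\in\frac32B$ and $|x|\le2\bar R$, so $\bar R\le C\omega(Q)e^{\theta R}$. The claim follows from \eqref{eq:layer}.
\end{proof}

\begin{clm}\label{cl:2}
$\bE[\mathrm{osc}(y);\ \cG,\ y\in B]\le C\epsilon\Lambda\,\pi(12B)$.
\end{clm}

\begin{proof}
On this event, $\bar Z\in2B$. By Lemma~\ref{lem:poisson}(b) and (d), the part where $\rho_1(\bar Z)\le200\ell$ contributes at most
\[
C\Lambda(r\epsilon)^{1/2}\,(\ell/r)\,\pi(12B)\le C\epsilon\Lambda\,\pi(12B),
\]
since $r\ge c\ell^2/\epsilon$. On the other part, $\mathrm{osc}(y)\le C\epsilon M(\bar Z)$, where $M(x)=\sup_{B(x,2\ell)}\|\nabla^3f\|$.

Cover $\Omega=2B\cap K\cap\{\rho_1>200\ell\}$ by Whitney balls for the function $\min(r,\rho_1)/100$. Let $B'=B(x_0,s)$ be one of them, so that $s\ge2\ell$. Let $v$ be a first partial derivative of $f$, minus its affine Taylor polynomial at $x_0$. On $8B'$, Lemma~\ref{lem:poisson}(b) gives
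\[
|v|\le C\Lambda r^{1/2}s^{3/2},\qquad|\tr(\Sigma\nabla^2v)|\le C\|\nabla\phi\|+C\|\nabla^2f\|\le C\Lambda.
\]
The interior $W^{2,2}$ estimate \cite[Theorem 9.11]{gt} yields $\avg_{4B'}\|\nabla^3f\|\le C\Lambda(r/s)^{1/2}$, where $\avg$ is the Lebesgue average.

Each third derivative of $f$ solves $\cL\,\partial^3f=\partial^3\phi$. The local maximum principle \cite[Theorem 9.20]{gt} and \eqref{eq:phi3} give, for $x\in B'$,
\[
M(x)\le C\avg_{B(x,4\ell)}\|\nabla^3f\|+C\Lambda\ell^2/\epsilon.
\]
Since $\ell^2\le\epsilon$, we get $\avg_{B'}M\le C\Lambda(r/s)^{1/2}$.

In the interior of $K$, the measure $\pi$ solves the adjoint equation $\cL^*\pi=0$. It therefore has a smooth density, whose values on $B'$ are comparable by Harnack's inequality \cite[Theorem 8.20]{gt}. Thus $\int_{B'}M\,d\pi\le C\Lambda(r/s)^{1/2}\pi(B')$. Summing over $B'$, and using Lemma~\ref{lem:poisson}(d) on dyadic layers,
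\[
\int_\Omega M\,d\pi\le C\Lambda\int_{3B}\Big(\frac r{\min(r,\rho_1)}\Big)^{1/2}d\pi\le C\Lambda\,\pi(12B).\qedhere
\]
\end{proof}

By \eqref{eq:taylor} and the two claims, $\bE[|\Err|;\cG,\,y\in B]\le C\epsilon\Lambda_B\pi(12B)$, up to a term that is negligible uniformly in $B$. Sum over $B$ using Lemma~\ref{lem:poisson}(c), and add \eqref{eq:step2}. This proves $\bE|\Err|\le C\epsilon$. The statement about $W_1$ follows from the case $\beta=0$, Kantorovich duality, and Proposition~\ref{prop:lattice}.
\end{proof}

\section{Some Consequences for the Scheduling Problem}

\subsection{Moments}

Monomials are admissible test functions in Proposition~\ref{prop:main}. With \eqref{eq:rev}, this gives the following result, which also holds for JSQ.

\begin{corollary}
Suppose that Assumption~\ref{as:nd} holds. For each fixed monomial $\phi$ of degree $k\ge1$,
\[
\bE\phi(Q)=\epsilon^{-k}\pi(\phi)+O(\epsilon^{1-k}).
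\]
In particular, $\bE Q_l=\epsilon^{-1}\int z_l\,\pi(dz)+O(1)$ for every queue $l$. If $K$ is the ray of a unit vector $n$ and $w=n$, as in \cite{es}, then
\[
\epsilon^k\,\bE[\ip nQ^k]=k!\,(\zeta/2)^k+O(\epsilon),
\]
with or without channel fading.
\end{corollary}

\subsection{The Input-Queued Switch}

In an $n\times n$ switch, the schedules are the permutation matrices. The limit law below was found in \cite{jm} under a uniqueness conjecture for a functional equation. Here it is obtained unconditionally and with the optimal rate.

\begin{corollary}
Let $\nu$ be doubly stochastic with positive entries. Suppose that the arrivals are independent across queues, with means $(1-\epsilon)\nu_{ij}$ and a common variance $s^2\ge\sigma_0^2$. Let $\Upsilon_1,\dots,\Upsilon_{2n}$ be independent exponential variables with mean $s^2/2$. Under MW, the $W_1$ distance between the laws of
\[
(\epsilon Q_{ij})_{i,j}\qquad\text{and}\qquad\big(\Upsilon_i+\Upsilon_{n+j}-2\min_k\Upsilon_k\big)_{i,j}
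\]
lies between $c\epsilon$ and $C\epsilon$.
\end{corollary}

\begin{proof}
Here $w=\nu$, and \eqref{eq:rev} applies. The cone $K$ consists of the nonnegative matrices that give all permutations the same weight. These are the matrices $q_{ij}=x_i+x_{n+j}$ with $x\in\bR_+^{2n}$, and $\ip\nu q=\sum_kx_k$.

The map $x\mapsto q$ is a bijection onto $K$ from each of the sets $\{\min_{k\le n}x_k=0\}$ and $\{\min_{k>n}x_k=0\}$. By symmetry, it has the same constant Jacobian on all $2n$ facets of the orthant. So $\pi$ is obtained by setting a uniformly chosen coordinate of $x$ to zero and taking the others to be independent exponentials with mean $s^2/2$. By the memoryless property, this is the law of $(\Upsilon_k-\min_j\Upsilon_j)_k$.
\end{proof}

\section{Conclusions}

For nondegenerate workload noise, the heavy-traffic approximation to the steady state under JSQ or MW is accurate to a bounded number of packets, for any number of bottlenecks. No better order is possible, and nondegeneracy cannot be dropped. Our constants are not explicit, since one step of the corner estimate uses compactness. Their dependence on the number of queues is not addressed here, and neither is the convergence of the bounded remainder as $\epsilon\downarrow0$.

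\appendix

\section{Coupling Estimates and Proof of Lemma~\ref{lem:rbm}}\label{app:A}

Assumption~\ref{as:nd} holds throughout the appendices. For a face $F$ of $K$, put
\[
I_F=\{i:\ n_i\perp F\},\qquad K_F=\{x\in H:\ \ip{n_i}x\ge0\text{ for }i\in I_F\}.
\]
Let $N=\operatorname{span}\{n_i:i\in I_F\}$, and let $T=\operatorname{span}F$ be its orthogonal complement in $H$. The cone $K_F$ is invariant under translations by $T$, and $K_{\{0\}}=K$.

In the local statements below, $Z$ is reflected in some $K_F$. Its coefficients range over a compact set of the form $\|b\|\le C$, $\sigma_0^2\le\Sigma\le C$, and all constants are uniform over this set. Magnifying space by $1/r$ and time by $1/r^2$ replaces $b$ by $rb$, so the set is preserved for $r\le1$. We write $B_r=B(0,r)$, and $\tau_B$ for the exit time from $B$. Functions on a ball are considered only on its intersection with the cone.

Let $g$ be smooth. A function $u$, continuous on the closed ball, \emph{solves $\cL u=g$ in $B$} if
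\[
u(Z_{t\wedge\tau_B})-\int_0^{t\wedge\tau_B}g(Z_s)\,ds
\]
is a martingale from every starting point. This definition includes the boundary condition. On a ball inside the cone, $u$ agrees with the solution of the Dirichlet problem, so it is a smooth classical solution there. We call $u$ \emph{normalized} in $B$ if $\Lip(u)$, $|g|$ and $\|\nabla g\|$ are at most one on $B$.

\begin{lemma}\label{lem:coup}
\begin{itemize}
\item[(a)] If two copies $Z,Z'$ are driven by the same Brownian motion, then $\|Z_t-Z'_t\|$ is nonincreasing. If $Z_0-Z_0'\in N$, then $Z_t-Z_t'\in N$.
\item[(b)] For $r\le10$ and $\tau=\tau_{B(x,r)}$, we have $\bP_x(\tau\le t)\le Ct/r^2$ and $cr^2\le\bE_x\tau\le Cr^2$.
\item[(c)] Let $x,x'\in K_F$ with $\|x-x'\|\le1$, and let $s>0$. With probability at least $c_s>0$, the process started at $x$ stays within $s$ of $x+t(x'-x)$ for all $t\in[0,1]$.
\item[(d)] If $u$ solves $\cL u=g$ in $B(y,1)$ and $|u|,|g|\le1$, then $\Lip(u;B(y,1/2))\le C$.
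\item[(e)] For $k>1$ and bounded $G\ge0$, we have $(P_tG(x'))^k\le e^{C_k\|x-x'\|^2/t}\,P_t(G^k)(x)$.
\end{itemize}
\end{lemma}

\begin{proof}
Normal reflection in a convex set satisfies $\ip{Z_t-x}{d\Gamma_t}\le0$ for every $x\in K_F$. Together with $\Gamma_t\in N$, this gives (a).

It also gives $\bE\|Z_{\tau'}-Z_0\|^2\le C\,\bE\tau'$ for any stopping time $\tau'$ before which $Z$ moves at most a bounded distance. This proves the first two bounds in (b). For the third, note that $\ip{e_0}{\Gamma_t}$ is nondecreasing. So in each interval of length $r^2$, the process $\ip{e_0}Z$ increases by $2r$ with probability at least $c$.

Part (c) follows from (R3) and the support theorem for Brownian motion, since the segment is its own reflection.

For (d) we use mirror coupling, as in \cite{cra}. Write the noise as $\sigma_0$ times a standard Brownian motion plus an independent Brownian motion. Start $Z,Z'$ at $x,x'\in B(y,1/2)$. Let them share the second noise, and reflect the first in the hyperplane orthogonal to $Z-Z'$. Stop at the first time $\tau'$ at which they meet or one of them has moved a distance $1/4$. Until then, $\xi=\|Z-Z'\|\le2$ is a supermartingale with quadratic variation $4\sigma_0^2t$. It\^o's formula for $4\xi-\xi^2$ gives $\bE\tau'\le C\|x-x'\|$. By the displacement bound above, the probability that they have not met at $\tau'$ is also at most $C\|x-x'\|$. Optional stopping gives $|u(x)-u(x')|\le C\|x-x'\|$.

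For (e) we follow \cite{atw}. Drive $Z$ from $x$ and $Z'$ from $x'$ by the same noise. Until they meet, give $Z'$ an extra drift of size $\|x-x'\|/t$ directed towards $Z$. They meet by time $t$. Hence $P_tG(x')=\bE[M\,G(Z_t)]$, where $M$ is the Girsanov density that removes the extra drift. Each fixed moment of $M$ is at most $e^{C\|x-x'\|^2/t}$, and H\"older's inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:rbm}]
Let $V(z)=\exp(\theta_1(1+\|z\|^2)^{1/2})$. Since $\ip{Z_t}{d\Gamma_t}=0$, reflection does not affect $V(Z_t)$. Since $\ip bz\le-c\|z\|$ on $K$, we have $\cL V\le C-cV$ for small $\theta_1$.

By Lemma~\ref{lem:coup}(e), $P_1(x',E)^2\le CP_1(x,E)$ for all Borel sets $E$ and all $x,x'$ in a given sublevel set of $V$. So these transition laws are at total variation distance at most $1-c$. A Lyapunov inequality and such an overlap bound are the hypotheses of Harris' theorem \cite[Theorem 1.5]{hms}. It gives a unique stationary law and \eqref{eq:mix}, with constants depending only on those in the hypotheses. The Lyapunov inequality also gives $\pi(V)\le C$.

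For \eqref{eq:loc}, apply It\^o's formula to $(1+\ip{e_0}Z)^{\beta+1}$ in steady state, and use \eqref{eq:e0} and $\ip{e_0}{d\Gamma}\ge c\,d|\Gamma|$.
\end{proof}

The next lemma converts occupation times into stationary probabilities.

\begin{lemma}\label{lem:cycle}
Let $Z$ be reflected in $K$. Let $B$ have radius $r\le1$, and let $G\ge0$ be bounded and vanish outside $B$. Then
\[
\pi(G)\le Cr^{-2}\,\pi(4B)\,\sup_{x\in\bar B\cap K}\bE_x\int_0^{\tau_{4B}}G(Z_t)\,dt.
\]
\end{lemma}

\begin{proof}
Start a cycle when the stationary process is in $\bar B$, end it at the next exit from $4B$, and repeat. By Lemma~\ref{lem:coup}(b), each cycle has conditional mean length between $cr^2$ and $Cr^2$. Cycles are spent in $4B$, so the mean number of cycles started before time $t$ is at most $Cr^{-2}(t\pi(4B)+C)$. Each contributes at most the displayed supremum to $\bE\int_0^tG(Z_s)\,ds=t\pi(G)$. Divide by $t$ and let $t\to\infty$.
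\end{proof}

\section{Local Estimates near Facets and Corners}\label{app:B}

\begin{lemma}\label{lem:flat}
Suppose that at most one bounding hyperplane of the cone meets $B(y,1)$, and that $u$ is normalized in this ball. Then $\nabla^2u$ has $C^{1/2}$ norm at most $C$ on $B(y,1/2)$, up to the boundary. On the hyperplane, the normal derivative $\partial_nu$ vanishes.
\end{lemma}

\begin{proof}
If there is no hyperplane, this is the interior Schauder estimate. Otherwise, mollify $u$ and $g$ in the directions parallel to the hyperplane. By translation invariance, the result $\tilde u$ is a normalized solution in a slightly smaller ball.

Every tangential derivative $v$ of $\tilde u$, of any order, is Lipschitz. The equation for $v$ expresses $\partial_n^2v$ through bounded quantities, so $\nabla^2v$ is bounded. Differentiating the equation for $\tilde u$ then bounds $\partial_n^3\tilde u$. Thus $\tilde u$ is $C^{2,1}$ up to the boundary.

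By It\^o's formula, $\int\partial_n\tilde u(Z)\,d|\Gamma|$ is a continuous martingale of finite variation, so it vanishes. From a boundary point, $|\Gamma|$ increases immediately. Hence $\partial_n\tilde u=0$ on the hyperplane. The Schauder estimate for the oblique derivative problem \cite[Section 6.7]{gt} now bounds the $C^{2,1/2}$ norm of $\tilde u$, minus a constant, independently of the mollification. Let the mollification tend to zero.
\end{proof}

For the rest of this appendix, $F$ is a corner, so $\dim N\ge2$. The process is reflected in $K_F$, and $u$ is normalized in $B_8$. Difference quotients of $u$ in directions of $T$ are bounded solutions with bounded right sides. By Lemma~\ref{lem:coup}(d),
\begin{equation}\label{eq:tan}
\Lip(\Pi_T\nabla u;B_6)\le C.
\end{equation}
For $z\in T\cap B_1$ and $0<r\le2$, put
\[
a(z,r)=r+\sup_{B(z,r)}\|\Pi_N\nabla u\|,
\]
where the supremum is over interior points of the cone.

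\begin{lemma}\label{lem:decay}
There is a constant $\alpha>0$ such that $a(z,\kappa r)\le C\kappa^\alpha a(z,r)$ for $\kappa,r\in(0,1]$. Moreover, $\nabla u$ is continuous up to the boundary of the cone.
\end{lemma}

\begin{proof}
We first show that there is a constant $\iota\in(0,1/2)$ with the following property. If $v$ is normalized in $B_1$, and its right side and $\|\Pi_T\nabla v\|$ are bounded by $\iota$, then
\begin{equation}\label{eq:improve}
\Lip(v;B_{1/2})\le1-\iota.
\end{equation}
Suppose not. Take counterexamples $v_k$ for $\iota=1/k$, with $v_k(0)=0$ and convergent coefficients. By Lemma~\ref{lem:flat}, a subsequence converges locally in $C^2$ away from the corners. The limit $v$ satisfies $\cL v=0$, $\nabla v\in N$ and $\|\nabla v\|\le1$. It also satisfies $\ip{n_i}{\nabla v}=0$ on the relative interior of facet $i$, for each $i\in I_F$.

If $\|\nabla v\|=1$ throughout $B_{1/2}$, then $0=\cL\|\nabla v\|^2=\tr(\nabla^2v\,\Sigma\,\nabla^2v)$. So $\nabla v$ is a constant unit vector in $N$ that is orthogonal to every $n_i$ with $i\in I_F$. This is impossible. Hence there is a ball $B(x_*,2s)\subset B_{1/2}$, inside the cone, on which $\|\nabla v_k\|\le1-c$ for all large $k$.

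Drive $Z,Z'$ by the same noise from $x,x'\in B_{1/2}$, where $\|x-x'\|<s$. Stop when $Z$ comes within $s$ of $x_*$ or leaves $B_{3/4}$. By Lemma~\ref{lem:coup}(c), the first alternative has probability bounded below, uniformly in $x$ and $k$. Optional stopping and Lemma~\ref{lem:coup}(a),(b) give
\[
|v_k(x)-v_k(x')|\le(1-c'+C/k)\|x-x'\|,
\]
with $c'>0$ independent of $k$. This is a contradiction, and \eqref{eq:improve} follows.

Now put $v=u-\ip{\Pi_T\nabla u(z)}\cdot$, which is a solution with a bounded right side. Let
\[
\tilde a(r)=\max\{\Lip(v;B(z,r)),\,Mr\}.
\]
The function $v(z+r\,\cdot)/(r\tilde a(r))$ is $1$-Lipschitz in $B_1$. By \eqref{eq:tan}, its tangential gradient is at most $C/M$. Its right side and the gradient of its right side satisfy the same bound. For a large constant $M$, \eqref{eq:improve} gives $\tilde a(r/2)\le(1-\iota)\tilde a(r)$. Since $\tilde a(r)$ and $a(z,r)$ are comparable, iteration proves the first assertion.

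In particular $a(0,r)\to0$, so with \eqref{eq:tan} the gradient has a limit at $0$. Near any other point of a corner, the cone is a translate of some $K_{F'}$, and the same argument applies after rescaling. Lemma~\ref{lem:flat} covers the remaining boundary points.
\end{proof}

The next lemma is the analogue of the subharmonicity result of \cite{sw,cz}. Define
\[
V(x)=(\Pi_N\nabla u(x),\ \Pi_Nx)\in N\times N,\qquad\tau=\tau_{B_4}.
\]
The second component of $V$ absorbs the errors caused by $g$, by the drift, and by the tangential derivatives.

\begin{lemma}\label{lem:sub}
There is a constant $p_0\in(0,1)$ such that, for every $p\in[p_0,1]$, the process $\|V(Z_{t\wedge\tau})\|^p+C(t\wedge\tau)$ is a submartingale.
\end{lemma}

\begin{proof}
\emph{The square of $V$.} Fix $x\in B_4\cap K_F$ and a unit vector $e\in N$. Drive three copies of $Z$ by the same noise, from $x$ and from nearby interior points $x_1$ and $x_1+se$. Stop all three at the time $t\wedge\tau$ of the first copy. The difference of the last two stays in $N$ and has norm at most $s$. Subtract their martingale identities, divide by $s$, and let $s\to0$ and $x_1\to x$. By continuity of $\nabla u$,
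\[
\|\Pi_N\nabla u(x)\|\le\bE_x\big[\|\Pi_N\nabla u(Z_{t\wedge\tau})\|+t\wedge\tau\big].
\]
So $\|\Pi_N\nabla u(Z_t)\|+t$ is a continuous submartingale up to time $\tau$. By It\^o's formula, so is $\|\Pi_N\nabla u(Z_t)\|^2+2t$. Reflection does not affect $\|\Pi_NZ_t\|^2$. Therefore
\begin{equation}\label{eq:square}
\|V(Z_{t\wedge\tau})\|^2+C(t\wedge\tau)\quad\text{is a continuous submartingale.}
\end{equation}

\emph{The interior.} Let $s_1\ge s_2$ be the two largest singular values of $G=(\nabla V)\Sigma^{1/2}$ at an interior point of $B_4$. The second component of $V$ and $\dim N\ge2$ give $s_2\ge c$. Order the eigenvalues of $\nabla^2u$ so that $|\lambda_1|\ge|\lambda_2|\ge\cdots$. Since $|\tr(\Sigma\nabla^2u)|\le C$, we have $|\lambda_1|\le C(1+|\lambda_2|)$. By \eqref{eq:tan}, $\|\nabla^2u-\Pi_N\nabla^2u\|\le C$, so $|\lambda_2|\le C(1+s_2)$. It follows that
\[
s_1\le C(1+|\lambda_1|)\le Cs_2.
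\]
Choose $p_0<1$ so that $(1-p_0)s_1^2\le s_2^2/2$ always holds. For $\iota>0$, put $\Theta=(\|V\|^2+\iota)^{1/2}$. The vector $\cL V=(\Pi_N\nabla g,\Pi_Nb)$ is bounded, and so
\begin{align*}
\cL\Theta^p&=p\,\Theta^{p-2}\ip V{\cL V}+\frac p2\,\Theta^{p-2}\Big(\|G\|_{\mathrm{HS}}^2-(2-p)\frac{\|G^\top V\|^2}{\Theta^2}\Big)\\
&\ge-C\Theta^{p-1}+\frac p2\,\Theta^{p-2}\big(s_2^2-(1-p)s_1^2\big)\\
&\ge\Theta^{p-2}(c-C\Theta)\ \ge\ -C',
\end{align*}
where $C'$ does not depend on $\iota$.

\emph{The boundary.} By the occupation formula for $\ip{n_i}Z$, the process spends zero time on the boundary. The martingale part of \eqref{eq:square} has absolutely continuous quadratic variation, because the filtration is Brownian. Apply It\^o's formula to the increasing function $x\mapsto(x+\iota)^{p/2}$ of $\|V(Z)\|^2$. On the set of times at which $Z$ is on the boundary, only the increasing part of \eqref{eq:square} contributes to the finite variation part, and its contribution is nonnegative. On the complementary open set of times, the finite variation part is $\cL\Theta^p(Z_t)\,dt$. So $\Theta^p(Z_{t\wedge\tau})+C'(t\wedge\tau)$ is a submartingale. Let $\iota\to0$.
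\end{proof}

\begin{lemma}\label{lem:occ}
There is a constant $\delta>0$ such that, for $0<r\le1$ and every starting point $x$,
\[
\bE_x\int_0^\tau a(\Pi_TZ_t,2r)\,\one\{Z_t\in B_1,\ \|\Pi_NZ_t\|\le r\}\,dt\le Cr^{2+2\delta}.
\]
\end{lemma}

\begin{proof}
Since $\bE_x\tau\le C$, we may assume that $r$ is small. Fix $p\in(p_0,1)$, and let $\Xi$ be the submartingale of Lemma~\ref{lem:sub} with this exponent. Put $s=r/\kappa$ and $t=s^2$, where $\kappa\le1/2$ is a constant chosen below. The expected gain $G(y)=\bE_y\Xi_t-\|V(y)\|^p$ is nonnegative on $B_4$. By the Markov property,
\begin{equation}\label{eq:gain}
\bE_x\int_0^\tau G(Z_v)\,dv=\int_0^\infty\bE_x[\Xi_{v+t}-\Xi_v]\,dv\le t\,\sup_v\bE_x\Xi_v\le Ct.
\end{equation}

Let $y\in B_1$ with $\|\Pi_Ny\|\le r$, and put $z=\Pi_Ty$. For $x'\in B(z,s)$, Lemma~\ref{lem:sub} with exponent $p_0$ and Lemma~\ref{lem:coup}(b) give
\[
\|V(x')\|^{p_0}\le P_t(\|V\|^{p_0}\one_{B_4})(x')+Ct.
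\]
Raise this to the power $k=p/p_0$. Since $\|x'-y\|^2\le4t$, Lemma~\ref{lem:coup}(e) and (b) give
\[
\|V(x')\|^p\le CP_t(\|V\|^p\one_{B_4})(y)+Ct\le C\,\bE_y\Xi_t+Ct.
\]
The supremum of $\|V\|$ over $B(z,s)$ is at least $a(z,s)/2$. On the other hand, Lemma~\ref{lem:decay} gives $\|V(y)\|\le a(z,2r)\le C\kappa^\alpha a(z,s)$. Thus
\[
G(y)\ge(c-C\kappa^{\alpha p})\,a(z,s)^p-Cs^2.
\]
Fix $\kappa$ so that the bracket is at least $c/2$. Since $a(z,s)\ge s$, the last term is absorbed for small $r$, and we get $G(y)\ge c\,a(z,2r)^p$. Lemma~\ref{lem:decay} also gives $a(z,2r)\le Cr^\alpha$. Hence
\[
a(z,2r)\le Cr^{\alpha(1-p)}G(y).
\]
The lemma follows from \eqref{eq:gain}, with $2\delta=\alpha(1-p)$.
\end{proof}

\section{Proof of Lemma~\ref{lem:poisson}}\label{app:C}

\emph{Part (a).} Put $f=-\int_0^\infty P_t\phi\,dt$. Coupling with a stationary copy by Lemma~\ref{lem:coup}(a), and using \eqref{eq:mix}, we get
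\[
|P_t\phi(x)|\le C\min\{(1+\|x\|)^{\beta+1},\ e^{\theta_1\|x\|-ct}\}.
\]
So $f$ is continuous and $|f|\le Cm$. Also $P_tf-f=\int_0^tP_s\phi\,ds$, so $f$ solves $\cL f=\phi$ in every ball. Lemma~\ref{lem:coup}(d) gives the bound on $\nabla f$. In particular, $\cE(y,r)\le Cm(y)$ for bounded $r$.

\medskip\noindent\emph{Part (b).} Let $r\le1$, and let $p$ attain the minimum in $\cE(y,r)$, so that $\|p\|\le Cm(y)$. Reflections in $B(y,r)$ are orthogonal to $p$. Hence $f-\ip p\cdot$ is a solution in this ball, with right side $\phi-\ip bp$. Since $\cE(y,r)\ge rm(y)$, the function
\begin{equation}\label{eq:norm}
x\longmapsto c\,\frac{f(y+rx)-r\ip px}{r\,\cE(y,r)}
\end{equation}
is normalized in the unit ball, for the correspondingly translated cone. Apply this to the ball $24B$, and use Lemma~\ref{lem:flat}.

\medskip\noindent\emph{Part (c).} Let $\delta$ be as in Lemma~\ref{lem:occ}, and put
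\[
E_k(r)=\int_{\{\rho_k\le r\}}\cE(y,r)\,\pi(dy).
\]
We prove that $E_k(r)\le Cr^{2+\delta}$ for bounded $r$, by downward induction on $k\ge2$. We have $E_{d+1}=0$. Since $\pi(m)\le C$, only small $r$ need be considered.

Let $M$ be a large constant. The points with $\rho_{k+1}\le Mr$ contribute at most $CE_{k+1}(Mr)$. For each face $F$ of codimension $k$, take Whitney balls $B(z,s)$ for the function $r_{k+1}$ on $F\cap\{\rho_{k+1}>0\}$. Every other point $y$ with $\rho_k(y)\le r$ lies, for some such $F$, in one of these balls with $s\ge2r$, and satisfies $\|\Pi_Ny\|\le r$.

Fix such a ball. By the definition of $C_0$, we have $I(z,8s)=I_F$, so $K$ agrees with $K_F$ on $B(z,8s)$. As in \eqref{eq:norm}, rescale $f$ on $B(z,8s)$ to a function $u$ that is normalized in $B_8$. For $y$ as above, put $\hat y=(y-z)/s$. We may take $p=\Pi_T\nabla f(y)$ in \eqref{eq:excess}. With \eqref{eq:tan}, this gives
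\[
\cE(y,r)\le C\,\cE(z,8s)\,a(\Pi_T\hat y,2r/s).
\]
Lemmas~\ref{lem:cycle} and \ref{lem:occ}, followed by \eqref{eq:mono}, show that the contribution of this ball is at most
\[
C(r/s)^{2+2\delta}\,\cE(z,8s)\,\pi(B(z,4s))\le C(r/s)^{2+2\delta}\int_{B(z,4s)}\cE(x,12s)\,\pi(dx).
\]
Group the balls by the dyadic size of $s$, and use bounded overlap. The balls of the largest possible radius $1/(100C_0)$ contribute at most $Cr^{2+2\delta}$ in total. For the others, $\rho_{k+1}\le Cs$ on $B(z,4s)$. Thus
\[
E_k(r)\le CE_{k+1}(Mr)+Cr^{2+2\delta}+C\sum_{j:\ r\le2^{-j}\le1}(2^jr)^{2+2\delta}E_{k+1}(C2^{-j}).
\]
By the induction hypothesis, the last sum is at most $Cr^{2+2\delta}\sum_j2^{j\delta}\le Cr^{2+\delta}$. This completes the induction and proves the first bound.

For the second bound, group the balls of $\cW$ in the same way. By \eqref{eq:mono} and bounded overlap,
\[
\sum_{B\in\cW}\Lambda_B\,\pi(12B)\le C\pi(m)+C\sum_{j\ge0}2^{2j}E_2(C2^{-j})\le C.
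\]

\medskip\noindent\emph{Part (d).} We may assume that $s<r$ and that the set is not empty. Let $n$ be the normal of the one hyperplane that meets $24B$, so that $\rho_1=\ip n\cdot$ on the set. Let $\psi$ satisfy $\psi''=\one_{[0,s]}$ and $\psi(0)=\psi'(0)=0$. Before time $\tau_{12B}$, reflection does not affect $\psi(\ip nZ)$, and we have $0\le\psi\le Csr$ and $0\le\psi'\le s$. It\^o's formula and Lemma~\ref{lem:coup}(b) give
\[
\bE_x\int_0^{\tau_{12B}}\one\{\ip n{Z_t}\le s\}\,dt\le Csr+Cs\,\bE_x\tau_{12B}\le Csr.
\]
Now apply Lemma~\ref{lem:cycle} to the ball $3B$. \qed

\end{document}
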